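# An Optimal Bound for the Automorphism Problem and the Automorphism Conjecture for Dimension ≤ 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of automorphisms of an ordered set with $n\ge3$ points is at most the number of its other endomorphisms raised to the power $2\ln\ln n+6$. For height $h$, the power $4\lg h+7$ suffices. Both exponents are optimal up to a constant factor. We also prove the Automorphism Conjecture for all ordered sets that do not contain the standard example $S_{25}$, and hence for dimension at most $24$ and arbitrary width.

## 1 Introduction

All ordered sets in this paper are finite, and $\lg=\log_2$. An **endomorphism** of an ordered set $P$ is a map $f:P\to P$ such that $x\le y$ implies $f(x)\le f(y)$. An **automorphism** is a bijective endomorphism. Problem 3 of Rival and Rutkowski [8] compares the sets $\mathrm{End}(P)$ and $\mathrm{Aut}(P)$ of these maps.

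**Open Question 1.1 (Automorphism Problem).** Does $\max_{|P|=n}|\mathrm{Aut}(P)|/|\mathrm{End}(P)|$ tend to $0$ as $n\to\infty$?

The **Automorphism Conjecture** asserts that it does. It has been proved for lattices [6], cycle-free orders [5], series-parallel sets [9], dimension $2$ and interval orders [10], graded sets with at most four points of each rank [2], and width at most $11$ [11]. Every ordered set with $n\ge2$ points has at least $2^{2n/3}$ endomorphisms [3], and [12] reports an unpublished improvement to $2^n$ by Maltby. However, automorphism groups can be much larger than any exponential. Schröder [11, 12] bounds their orders in many cases and identifies alternating groups acting on blocks as the remaining obstacle.

We compare the two counts directly. For $|P|\ge2$, set
$$N(P):=|\mathrm{End}(P)\setminus\mathrm{Aut}(P)|,\qquad \xi(P):=\frac{\lg|\mathrm{Aut}(P)|}{\lg N(P)}.$$
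The conjecture would imply $\xi(P)<1$ for all large $P$.

Section 2 provides two constructions of endomorphisms. In Section 3, Theorem 3.2 shows that every ordered set of width at most $w\ge3$ and height at most $h\ge1$ satisfies
$$\xi(P)\le\min\{2\ln\ln w+6,\ 4\lg h+7\}.$$
Sections 4 and 5 show that both bounds have the right order of magnitude. In particular, by Corollary 5.3,
$$\max_{2\le|P|\le n}\xi(P)=\Theta(\log\log n).$$
Thus the unrestricted conjecture fails, and this formula measures by how much. These sections use no deep group theory.

The examples in Section 5 contain large standard examples, and the remaining sections show that this is unavoidable. Sections 6 and 7 distribute the composition factors of the automorphism group over its orbits. In Section 8, Theorem 8.5 confirms the conjecture for all ordered sets without a subset isomorphic to $S_{25}$. This class includes those treated in [9, 10, 11].

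## 2 Folds and Ladders

For a permutation group $G$, we write $G_{(Z)}$ for the pointwise stabilizer of a set $Z$ and $G^O$ for the group induced on an invariant set $O$. The orbits of a group of automorphisms are antichains.

Recall that the **height** is one less than the largest size of a chain, and that a set whose chains have at most $r$ points is a union of $r$ antichains. We write ${\downarrow}x=\{p:p\le x\}$, ${\uparrow}x=\{p:p\ge x\}$ and $[a,b]={\uparrow}a\cap{\downarrow}b$. Two distinct points are **twins** iff they have the same strict upper bounds and the same strict lower bounds. A point is **irreducible** iff it has a unique upper cover or a unique lower cover.

**Definition 2.1.** Let $f\neq\mathrm{id}$ be an endomorphism and let $W$ be the set of points it moves. We call $f$ a **fold** iff $f$ is injective on $W$ and $f[W]\cap W=\emptyset$. Its **fold set** is $W\cup f[W]$.

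Moving a point to a twin, or an irreducible point to its unique cover, is a fold. The next lemma extends the use of irreducible points in [6].

**Lemma 2.2.** If $P$ has $t$ fold sets, then $N(P)\ge t\,|\mathrm{Aut}(P)|$.

**Proof.** Let $f$ be a fold that moves $W$, and let $U:=\mathrm{Aut}(P)_{(P\setminus W)}$. Consider the maps $gfu$, where $u\in U$ and $g$ runs through a left transversal of $U$. The restriction of $gfu$ to $P\setminus W$ determines $g$. Its restriction to $W$ then determines $u$, because $f$ is injective on $W$. We obtain $|\mathrm{Aut}(P)|$ maps. For each of them, the union of the nonsingleton fibres is the fold set of $f$. Hence different fold sets yield different maps. ∎

**Definition 2.3.** A **$q$-ladder of length $r$** is a chain $c_0<\dots<c_r$ such that every $[c_{i-1},c_i]$ has at least $q$ points.

For $q=2$, the following construction is that of [3].

**Lemma 2.4.** Let $c_0<\dots<c_r$ be a $q$-ladder and let $Z\subseteq P$ be a union of $r$ antichains. Then $P$ has at least $q^{|Z|}$ endomorphisms with range in ${\downarrow}c_r$.

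**Proof.** Let $\rho(x)$ be the largest size of a chain in $Z\cap{\downarrow}x$. Map each $x\notin Z$ to $c_{\rho(x)}$ and each $z\in Z$ to any point of $[c_{\rho(z)-1},c_{\rho(z)}]$. If $x<y$, then $\rho(x)\le\rho(y)$, and the inequality is strict when $y\in Z$. Hence all these maps preserve order. ∎

## 3 A Bound for All Ordered Sets

To apply Lemma 2.4, we need many points that can be moved independently. We find them by a penalized minimization of the kind familiar for submodular functions.

**Lemma 3.1.** Let $G$ be a permutation group whose orbits have at most $w$ points. For each $v>0$, let $Z_v$ be a set $Z$ that minimizes $\ln|G_{(Z)}|+v|Z|$.

1. Every $z\in Z_v$ has at least $e^v$ points in its orbit under $G_{(Z_v\setminus\{z\})}$.
2. $\ln|G|=\int_0^{\ln w}|Z_v|\,dv$.

**Proof.** Comparing $Z_v$ with $Z_v\setminus\{z\}$ gives $|G_{(Z_v\setminus\{z\})}:G_{(Z_v)}|\ge e^v$, which is part 1.

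The minimum value $\Phi(v)$ is continuous and piecewise linear in $v\ge0$, with slope $|Z_v|$ except at finitely many points. Clearly $\Phi(0)=0$. Because $|G|\le w^{|Z|}|G_{(Z)}|$ for all $Z$, we have $\Phi(\ln w)=\ln|G|$. Part 2 follows. ∎

**Theorem 3.2.** Let $P$ be an ordered set with at least two points, width at most $w\ge3$ and height at most $h\ge1$. Then
$$|\mathrm{Aut}(P)|\le N(P)^{2\ln\ln w+6}\qquad\text{and}\qquad|\mathrm{Aut}(P)|\le N(P)^{4\lg h+7}.$$

**Proof.** Write $n:=|P|$ and $N:=N(P)$. By Lemma 2.2, we can assume that $P$ has no fold. Then $P$ is not an antichain and has no greatest or least element. In particular, a map with range in some ${\downarrow}x$ or ${\uparrow}x$ is not bijective. Apply Lemma 2.4 to a longest chain, with $Z$ the complement of a smallest rank level. This gives $N\ge2^{n/2}$, and so $n\le3\ln N$.

*Step 1: The extremal points.* Let $A$ and $B$ be the sets of minimal and maximal points, and let $G:=\mathrm{Aut}(P)_{(A\cup B)}$. Let $c$ be the number of components of $P$, and set $\Delta^-:=\max|{\downarrow}x|$ and $\Delta^+:=\max|{\uparrow}x|$.

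The comparability graph on $A\cup B$ has $c$ components. Choosing images successively along a spanning forest shows that
$$|\mathrm{Aut}(P):G|\le n^c(\Delta^-)^{|A|}(\Delta^+)^{|B|}.$$
Each of the three factors is at most $N$. The first counts the maps that are constant on components. For the second, map $P\setminus A$ to $x$ and map $A$ arbitrarily into ${\downarrow}x$. The third is dual. Hence $|\mathrm{Aut}(P):G|\le N^3$.

*Step 2: Ladders.* Apply Lemma 3.1 to $G$, and let $r(v)$ be the largest length of an $e^v$-ladder in $P$. Let $z_1<\dots<z_\ell$ be a chain in $Z_v$. Each $z_i$ is moved by $G$, so there are $z_0\in A$ and $z_{\ell+1}\in B$ with $z_0<z_1$ and $z_\ell<z_{\ell+1}$.

The group $G_{(Z_v\setminus\{z_i\})}$ fixes $z_{i-1}$ and $z_{i+1}$. Hence $[z_{i-1},z_{i+1}]$ contains the orbit of $z_i$ under this group and has at least $e^v$ points. Therefore $z_0<z_2<z_4<\cdots$ is an $e^v$-ladder of length $\lceil\ell/2\rceil$. We conclude that
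$$Z_v\text{ is a union of }2r(v)\text{ antichains.}\tag{3.1}$$

*Step 3: Width.* By (3.1), some $r(v)$ antichains cover half of $Z_v$. Lemma 2.4 gives $v|Z_v|\le2\ln N$. Thus
$$\ln|G|\le n+\int_1^{\ln w}\frac{2\ln N}{v}\,dv\le(3+2\ln\ln w)\ln N.$$

*Step 4: Height.* The function $r$ is nonincreasing and at most $h$, and $Z_v=\emptyset$ when $r(v)=0$. Suppose that $I_j:=\{v>0:2^j\le r(v)<2^{j+1}\}$ is nonempty. Let $u$ be the largest number with $r(u)\ge2^j$, so that $I_j\subseteq(0,u]$.

For $v\in I_j$, some $2^j$ antichains cover a quarter of $Z_v$. Lemma 2.4, applied to an $e^u$-ladder, gives $u|Z_v|\le4\ln N$. Hence $\int_{I_j}|Z_v|\,dv\le4\ln N$. Summing over $0\le j\le\lg h$ yields $\ln|G|\le4(\lg h+1)\ln N$.

Together with Step 1, these estimates prove the theorem. ∎

## 4 Rigid Bipartite Graphs

Random graphs are a classical source of rigid structures, see [4]. We need a version that allows prescribed edges. A **homomorphism** of a bipartite graph will be a self-map that preserves each side and maps edges to edges.

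**Lemma 4.1.** Let $m$ be sufficiently large and let $\Gamma_0$ be a bipartite graph with sides $A$ and $B$ of size $m$. Let $A\cup B$ be partitioned into classes of size at most $m^{0.1}$ such that each edge lies within a class. Then $\Gamma_0$ is contained in a bipartite graph $\Gamma$ on $A\cup B$ with the following property. Every homomorphism $\varphi\ne\mathrm{id}$ of $\Gamma$ maps all but at most $5m^{0.9}$ vertices of one side into a union of at most $21$ classes.

**Proof.** Choose each pair in $A\times B$ independently with probability $p:=m^{-0.1}$, and add the chosen pairs to $\Gamma_0$. Let $x:=\lceil m^{0.2}\rceil$. With probability tending to $1$, the following hold.

(a) All degrees are at most $2m^{0.9}$. For distinct $u,u'$ on the same side, at least $m^{0.9}/2$ neighbours of $u$ are not neighbours of $u'$.

(b) Any two $x$-element sets on opposite sides are joined by an edge.

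(c) No $22$ vertices of $A$ from distinct classes are completely joined to $22$ vertices of $B$ from distinct classes.

(d) There are no $x$-element sets $X,Y$ on opposite sides with a side-preserving injection $\psi:X\cup Y\to A\cup B$ that maps edges to edges and satisfies $\psi[X]\cap X=\emptyset$.

Property (a) follows from Chernoff's inequality. Properties (b) and (c) fail with probabilities at most $m^{2x}e^{-px^2}$ and $m^{44}p^{22\cdot21}$, respectively.

For (d), fix $X$, $Y$ and $\psi$. At least $x^2/2$ pairs $(u,v)\in X\times Y$ satisfy $\psi(u)\psi(v)\notin\Gamma_0$. For these pairs, the events "$uv$ is chosen and $\psi(u)\psi(v)$ is not" are independent, and each has probability at least $p/2$. Hence (d) fails with probability at most $2m^{4x}e^{-px^2/4}$.

Now fix $\Gamma$ satisfying (a)–(d), and let $\varphi\ne\mathrm{id}$ be a homomorphism. Call a fibre of $\varphi$ *large* iff it has at least $x$ vertices, and *small* otherwise.

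Suppose that each side has more than $5m^{0.9}$ vertices in small fibres. Then $\varphi$ takes at least $x$ values on each side. Among any $3x$ moved vertices with distinct images, there is an $x$-element set $X$ with $\varphi[X]\cap X=\emptyset$, because the graph joining $u$ to $\varphi(u)$ has maximum degree at most $2$ on them. By (d), the moved vertices of each side therefore have fewer than $3x$ images. So at most $3x^2$ of them lie in small fibres, and each side has more than $4m^{0.9}$ fixed vertices.

Let $u$ be a moved vertex. Every neighbour of $u$ that is not a neighbour of $\varphi(u)$ is moved. By (a), at least $m^{0.9}/(6x)\ge x$ of these neighbours have a common image $z$. By (b), all but at most $x$ fixed vertices on the side of $u$ have a neighbour in the fibre of $z$, and so they are adjacent to $z$. This contradicts the degree bound in (a).

Thus one side, say $B$, has at most $5m^{0.9}$ vertices in small fibres. If the images of the large fibres in $B$ meet at most $21$ classes, we are done. Otherwise, choose $22$ of these fibres with images in distinct classes. By (b), all but at most $22x$ vertices of $A$ have a neighbour in each of them. By (c), the images of these vertices lie in at most $21$ classes. ∎

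## 5 The Exponents Are Optimal

Our building block is the example that closes Section 9 of [11].

**Definition 5.1.** For $q\ge3$, the ordered set $R_q$ consists of four **cells** $\{x^i_1,\dots,x^i_q\}$, $1\le i\le4$. Its comparabilities are $x^1_j<x^4_j$, $x^3_j<x^4_j$ and $x^3_j<x^2_j$ for all $j$, and $x^1_j<x^2_k$ for $j\ne k$.

The set $R_q$ is connected and has height $1$. An endomorphism that preserves the cells induces the same map on the subscripts in all four cells, and the last relation makes this map injective. Hence the cell-preserving endomorphisms are exactly $q!$ automorphisms.

We will use towers of these sets at $s$ different scales. Automorphisms profit from all scales at once, whereas any other endomorphism profits from only boundedly many.

**Theorem 5.2.** For every $s\ge1$, there are arbitrarily large ordered sets $P$ of height $2\cdot4^s+1$ with $\xi(P)\ge s/3026$. One of them satisfies $\lg\lg|P|\le s+\lg s+O(1)$.

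**Proof.** *Construction.* Let $\kappa\ge2s+\kappa_0$ be an integer, where $\kappa_0\ge12$ is a sufficiently large absolute constant. For $1\le i\le s$, set
$$v_i:=2^{s-i}\kappa,\quad q_i:=2^{v_i},\quad k_i:=4^i,\quad M:=q_1^{100},\quad t_i:=\frac{M}{2^iq_i},\quad E:=2^s\kappa M.$$
Then $t_ik_iq_iv_i=E$ for every $i$.

A **tower of type $i$** consists of $k_i$ copies of $R_{q_i}$, each placed completely below the next. Take $t_i$ towers of each type $i$, with no comparabilities between different towers. For each cell, add two new minimal points below it and two new maximal points above it. For each tower $T$, also add a minimal point $a_T<T$ and a maximal point $b_T>T$. Call the new points **pins**, and take the transitive closure.

Let $A$ and $B$ be the sets of minimal and maximal pins. Both have size $m=\sum_it_i(8k_i+1)$. With $n$ the total number of points, we have
$$q_1^{98}\le m\le18\cdot2^{s-\kappa}M,\qquad n+1\le q_1^{101},\qquad 4m\lg(n+1)\le E.\tag{5.1}$$
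Let $\Gamma_0$ be the comparability graph on $A\cup B$, and let the pins of each tower form a class. The classes have at most $q_1\le m^{0.1}$ points, so Lemma 4.1 provides a graph $\Gamma$. We obtain $P$ by adding the comparability $a<b$ for each edge of $\Gamma$ with $a\in A$ and $b\in B$. These comparabilities imply no others.

The height of $P$ is $2k_s+1$. The subscripts in each copy of $R_{q_i}$ can be permuted independently. Since $q!\ge q^{q/2}$, we obtain
$$\lg|\mathrm{Aut}(P)|\ge sE/2.\tag{5.2}$$

*The other endomorphisms.* Let $f\in\mathrm{End}(P)\setminus\mathrm{Aut}(P)$. Each cell is exactly the set of points that are above both of its lower pins and below both of its upper pins. If $f$ fixed all pins, it would preserve all cells and be an automorphism. So $f$ moves a pin.

For $a\in A$, choose $\varphi(a)\in A$ with $\varphi(a)\le f(a)$. For $b\in B$, choose $\varphi(b)\in B$ with $\varphi(b)\ge f(b)$. Then $\varphi$ is a homomorphism of $\Gamma$. Every nonminimal point is above at least two minimal points, and dually, so we can arrange that $\varphi\ne\mathrm{id}$.

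We fix $f|_{A\cup B}$, together with one such $\varphi$, and count the possible extensions $f$. Lemma 4.1 provides a set $\mathcal T$ of at most $21$ towers and a side, say $A$. (The argument for $B$ is dual.) Call a tower $T$ *exceptional* iff $\varphi(a_T)$ is not a pin of a tower in $\mathcal T$. The exceptional towers have at most $5m^{0.9}q_1^2\le m$ points in total.

Let $T$ be a nonexceptional tower of type $i$, and let $\varphi(a_T)$ be a pin of $T'\in\mathcal T$, of type $j$. Then
$$f[T]\subseteq[f(a_T),f(b_T)]\subseteq T'\cup\{f(a_T),f(b_T)\}.$$
This interval has at most $q_j^2$ points and height at most $2k_j+1\le3k_j$. Each copy of $R_{q_i}$ on which $f$ is not constant contains points $x<y$ with $f(x)<f(y)$. Hence $T$ contains at most $\min\{k_i,3k_j\}$ such copies.

For each copy, record either the constant value of $f$ or the fact that $f$ is not constant. This takes at most $\lg(n+1)$ bits per copy. Describing $f$ on the nonconstant copies in $T$ takes at most
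$$4q_i\min\{k_i,3k_j\}\cdot2v_j\le24\,k_iq_iv_i\,2^{-|i-j|}$$
further bits. Summed over all nonexceptional towers, this is at most $24E\cdot21\cdot3=1512E$.

There are $2m$ pins, at most $m$ points in exceptional towers, and at most $m$ copies. By (5.1), these account for at most $E$ bits. Thus $\lg N(P)\le1513E$, and (5.2) gives $\xi(P)\ge s/3026$.

Finally, $\kappa$ can be arbitrarily large, and $\kappa=2s+\kappa_0$ gives the stated size by (5.1). ∎

**Corollary 5.3.** As $n$, $w$ and $h$ tend to infinity, the supremum of $\xi(P)$ is

1. $\Theta(\log\log n)$ over the ordered sets with at most $n$ points,
2. $\Theta(\log\log w)$ over the ordered sets of width at most $w$,
3. $\Theta(\log h)$ over the ordered sets of height at most $h$.

**Proof.** Combine Theorems 3.2 and 5.2, noting that the width is at most $|P|$. ∎

For fixed $s>3026$, the sets in Theorem 5.2 satisfy $N(P)/|\mathrm{Aut}(P)|\to0$. So the Automorphism Conjecture requires an additional hypothesis. We now prepare the proof that excluding one standard example is enough.

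## 6 Composition Factors and Orbits

We use Wielandt's device [13] of representing nonabelian composition factors by subgroups.

**Definition 6.1.** An **atom** of a finite group is a perfect subnormal subgroup $H$ with a unique maximal normal subgroup $M$. The simple group $H/M$ is its **head**. A **$k$-atom** is an atom with head $\mathrm{Alt}(k)$. This term is used only for $k\ge6$.

**Lemma 6.2.** Let $Y$ be a normal subgroup of a finite group $X$.

1. If two subnormal subgroups of $X$ map onto the same perfect subgroup $B/Y$ of $X/Y$, then so does their intersection.
2. The map $H\mapsto HY/Y$ is a head-preserving bijection from the atoms of $X$ not contained in $Y$ to the atoms of $X/Y$.

**Proof.** For part 1, let $(H_i)$ and $(J_j)$ be subnormal series from $B$ down to the two subgroups. We have $[H_{i-1}\cap J_j,\,H_i\cap J_{j-1}]\le H_i\cap J_j$. By induction on $i+j$, each $H_i\cap J_j$ maps onto $B/Y$.

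For part 2, an atom $H\not\le Y$ satisfies $H\cap Y\le M$, so its image is an atom with the same head. Every proper subnormal subgroup of $H$ lies in $M$ and so has a smaller image. Part 1 therefore gives injectivity.

Given an atom $B/Y$, choose a minimal subnormal subgroup $H$ with $HY=B$. By minimality, $H$ is perfect and its proper normal subgroups map into the maximal normal subgroup of $B/Y$. Hence $H$ is an atom. ∎

By induction, the number of $k$-atoms of $X$ is the multiplicity of $\mathrm{Alt}(k)$ as a composition factor. Let $\alpha_k:=\lg(k!/2)$. Let $\lambda(X)$ be the sum of $\lg|F|$ over the composition factors $F$ of $X$ other than $\mathrm{Alt}(k)$, $k\ge6$. Then
$$\lg|X|=\lambda(X)+\sum_{k}\ \sum_{k\text{-atoms }H}\alpha_k.\tag{6.1}$$

The function $\lambda$ is additive over extensions. If $K$ acts faithfully on a union of invariant sets $O_i$, then
$$\lambda(K)\le\sum_i\lambda(K^{O_i}).\tag{6.2}$$
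Indeed, fixing the $O_i$ pointwise one after another gives a normal series whose factors are isomorphic to normal subgroups of the $K^{O_i}$.

For ordered sets, a factor $2$ can be gained in (6.2). The proof refines the pruning and compacting of orbits in [11].

**Lemma 6.3.** Let $G\le\mathrm{Aut}(P)$ be such that no orbit contains a pair of twins. Then $\lambda(G)\le\frac12\sum_O\lambda(G^O)$, where $O$ runs through the orbits of $G$.

**Proof.** We use induction on the number of orbits, starting with $P=\emptyset$. Remove an orbit $D$. In $P\setminus D$, identify any two points that lie in the same orbit and are twins in $P\setminus D$. The group $G$ acts on the resulting ordered set $P'$, with kernel $K$, and no orbit in $P'$ contains a pair of twins.

An element of $K$ that fixes $P\setminus D$ pointwise maps each point of the antichain $D$ to itself or to a twin. Likewise, an element of $K$ that fixes $D$ pointwise maps each other point to itself or to a twin in $P$. Hence $K$ is faithful both on $D$ and on $P\setminus D$. By (6.2),
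$$2\lambda(K)\le\lambda(G^D)+\sum_{O\ne D}\lambda(K^O).$$
Let $O'$ be the image of $O$ in $P'$. By induction, $2\lambda(G/K)\le\sum_{O\ne D}\lambda(G^{O'})$. Since $G^{O'}$ is a quotient of $G^O/K^O$, we have $\lambda(K^O)+\lambda(G^{O'})\le\lambda(G^O)$. Adding the two inequalities completes the proof. ∎

## 7 Transitive Groups

The next result depends on the Classification of Finite Simple Groups.

**Theorem 7.1** (Maróti [7], Corollaries 1.1 and 1.4). Let $L$ be a primitive group of degree $\mu$ that does not contain $\mathrm{Alt}(\mu)$. Then $|L|<50\mu^{\sqrt\mu}$. Moreover, $|L|\le2^{\mu-1}$ unless $L$ is one of $24$ **exceptional** groups.

The exceptional groups are listed in Table 1 of [11]. Each has degree $\mu\ge5$ and order less than $2^{1.38\mu}$. Each has at most one nonabelian composition factor, which is never $\mathrm{Alt}(k)$ with $k>8$.

For $k\ge6$, set
$$u_k:=\min\{\alpha_k/4,\ 0.88(k-1)-1/2\}.$$
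This sequence is increasing. For $k\le24$ we have $u_k=\alpha_k/4$, by convexity and the values at $k=6$ and $k=24$. For $k\ge25$ we have $ku_{k-1}\ge k\lg k\ge\alpha_k$. Also, $\alpha_{24}<80$ and $\alpha_{25}>82$.

Fix a constant $m_0$ such that
$$0.001\,m^{0.9}(2^{0.1}-1)\ge80(6+\sqrt m\lg m)\quad\text{for all }m>m_0.\tag{7.1}$$

**Definition 7.2.** Let $H$ be a $k$-atom of a permutation group, and let $O$ be a nontrivial orbit of $H$, that is, one with more than one point.

The orbit $O$ is **tame** iff it has a partition into $k$ parts that $H$ permutes as $\mathrm{Alt}(k)$, such that the pointwise stabilizer in $H$ of each part induces $\mathrm{Alt}(k-1)$ on the other parts. It is **costly** iff either $k\le24$ and $|O|>m_0$, or $k\ge25$ and $O$ is not tame.

If $H$ has a costly orbit, set $c(H):=\alpha_k$. Otherwise, set $c(H):=\min\{r,3\}u_k$, where $r$ is the number of nontrivial orbits of $H$. For a transitive group $T$, set
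$$\Psi(T):=\tfrac12\lambda(T)+\sum_k\ \sum_{k\text{-atoms }H}c(H).$$

We bound $\Psi$ by passing through primitive actions on blocks, as in [1, 7, 11].

**Proposition 7.3.** Every transitive group $T$ of degree $m$ satisfies
$$\Psi(T)\le0.88(m-1)+0.001(m-m^{0.9}).$$

**Proof.** We use induction on $m$, the case $m=1$ being trivial. A *maximal system* is an invariant partition $\Sigma$ into $\mu\ge2$ blocks, possibly singletons, on which $T$ induces a primitive group $L=T/K$. For $X\in\Sigma$, let $T_X$ be the setwise stabilizer and let $T(X):=(T_X)^X$.

Call a $k$-atom of $T$ *inner* iff it lies in $K$, and *outer* otherwise. The outer atoms correspond to the $k$-atoms of $L$. An inner atom $J$ is an atom of every $T_X$. By Lemma 6.2, the nontrivial restrictions to $X$ of distinct inner atoms are distinct atoms of $T(X)$. Definition 7.2 gives $c(J)\le\sum_Xc(J^X)$, where trivial restrictions contribute $0$. By (6.2), we also have $\lambda(K)\le\sum_X\lambda(T(X))$. Hence the *surplus*
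$$\sigma:=\sum_{X\in\Sigma}\Psi(T(X))-\tfrac12\lambda(K)-\sum_{J\text{ inner}}c(J)$$
is nonnegative. By induction, it suffices to find a maximal system with
$$\tfrac12\lambda(L)+\sum_{H\text{ outer}}c(H)\le0.88(\mu-1)+\sigma+0.001\,m^{0.9}(\mu^{0.1}-1).$$

By Theorem 7.1, there are at most $6+\sqrt m\lg m$ outer atoms. If an outer $k$-atom with $k\le24$ has a costly orbit, then $m>m_0$. In that case, by (7.1), the last term above covers $c(H)$ for all outer $k$-atoms with $k\le24$. So let $c'(H):=\min\{r,3\}u_k$ for $k\le24$, and $c'(H):=c(H)$ for $k\ge25$. It suffices to achieve
$$\tfrac12\lambda(L)+\sum_{H\text{ outer}}c'(H)\le0.88(\mu-1)+\sigma.\tag{7.2}$$

Call $\Sigma$ *special* iff $L$ has a $k$-atom for some $k$ and either is exceptional or contains $\mathrm{Alt}(\mu)$.

*Case 1: Some maximal system is not special.* If $L$ has no $k$-atom, the left side of (7.2) is $\frac12\lg|L|$. This is at most $0.88(\mu-1)$, by inspection for $\mu\le5$ and by Theorem 7.1 otherwise.

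If $L$ has $k$-atoms, all with $k\le24$, then the left side is at most $\frac34\lg|L|\le\frac34(\mu-1)$.

If $L$ has a $k$-atom with $k\ge25$, then $50\mu^{\sqrt\mu}>2^{82}$, so $\mu>100$. The left side is then at most $\lg|L|<6+\sqrt\mu\lg\mu<0.88(\mu-1)$.

In the remaining cases, all maximal systems are special. Each has $\mu\ge6$ and a unique outer atom, say an $l$-atom $H$, which is therefore normal in $T$. Moreover,
$$\tfrac12\lambda(L)+u_l\le0.88(\mu-1).\tag{7.3}$$
If $L\ge\mathrm{Alt}(\mu)$, this follows from $\lambda(L)\le1$ and the definition of $u_l$. If $L$ is exceptional, the left side is at most $\frac12\lg|L|\le0.69\mu$.

*Case 2: For some maximal system, $l\ge25$ and $H$ has a costly orbit $O$.* Here $\mu=l$, and $H$ permutes the sets $O\cap X$ as $\mathrm{Alt}(l)$. Fix $X\in\Sigma$ and let $H_X:=H\cap T_X$. This group induces the simple group $\mathrm{Alt}(l-1)$ on the other blocks. The pointwise stabilizer of $O\cap X$ in $H$ is normal in $H_X$. Because $O$ is not tame, this stabilizer lies in $K$.

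By Lemma 6.2, $H_X$ has an $(l-1)$-atom $H'\not\le K$. By the preceding paragraph, $H'$ acts nontrivially on $X$. It is an atom of $T_X$ that differs from all inner atoms. Hence every $T(X)$ has an $(l-1)$-atom that is not the restriction of an inner atom. It follows that $\sigma\ge lu_{l-1}\ge\alpha_l$, and (7.3) gives (7.2).

*Case 3: Neither earlier case applies.* Now $c'(H)=\min\{r,3\}u_l$ for every maximal system. If $H$ is transitive for some system, then (7.3) gives (7.2).

Otherwise, choose $\Sigma$ with $l$ as small as possible. The orbits of $H$ form an invariant partition, which we coarsen to a maximal system $\Sigma'$. The outer atom $J$ of $\Sigma'$ is a normal $k$-atom with $k\ge l$. It differs from $H$, because $H$ acts trivially on $\Sigma'$. So $J$ is inner for $\Sigma$.

The restrictions $J^X$, $X\in\Sigma$, are conjugate and nontrivial, and they have a common value $c^*:=c(J^X)\ge u_k$. By Definition 7.2, $c(J)\le3c^*$. Hence $\sigma\ge(\mu-3)c^*\ge3u_l$, and (7.3) again gives (7.2). ∎

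## 8 The Automorphism Conjecture for Ordered Sets of Dimension 24

Recall that the **standard example** $S_k$ consists of two antichains $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_k\}$, with $x_i<y_j$ iff $i\ne j$ and no other comparabilities. For $k\ge3$, it has dimension $k$ and width $k$.

The next two lemmas deal with the atoms that have no costly orbit.

**Lemma 8.1.** Let $G\le\mathrm{Aut}(P)$ and let $H$ be a $k$-atom of $G$, with $k\ge25$, all of whose nontrivial orbits are tame. Then $P$ contains $S_k$, or some fold set is not $H$-invariant.

**Proof.** In every nontrivial orbit, the action of $H$ on the $k$ parts has the same kernel $M$. All automorphisms of $\mathrm{Alt}(k)$ are induced by $\mathrm{Sym}(k)$. So we can number the parts in such a way that $H$ acts on the numbers $1,\dots,k$ identically in all these orbits. Let $W_i$ be the union of the parts numbered $i$.

For a five-element set $F$ of numbers, let $H_F$ be the preimage of $\mathrm{Alt}(F)$ in $H$. Consider a part whose number is not in $F$. By tameness, its pointwise stabilizer in $H_F$ is a normal subgroup of $H_F$ that maps onto $\mathrm{Alt}(F)$. By Lemma 6.2, the intersection $E_F$ of all these stabilizers also maps onto $\mathrm{Alt}(F)$. It moves only points of $\bigcup_{i\in F}W_i$. Call the elements of the groups $E_F$ *small*.

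*Claim. Let $x\in W_i$ and $y\in W_j$ with $i\ne j$, and let $g$ be small with $g(i)\ne j$. Then $x<y$ iff $gx<y$, and $x>y$ iff $gx>y$.*

Let $g\in E_F$. The claim is clear if $i\notin F$ or $j\notin F$. Otherwise, choose a small $u$ that fixes $W_i\cup W_{g(i)}$ pointwise and moves $j$ to a number outside $F$. Applying $u$, $g$ and $u^{-1}$ in turn maps $(x,y)$ to $(x,uy)$, then to $(gx,uy)$, and then to $(gx,y)$. This proves the claim.

Choose a small $g$ with $g(1)=2$. Let $f$ equal $g$ on $W_1$ and the identity elsewhere. If $f$ preserves order, then it is a fold, and its fold set $W_1\cup W_2$ is not $H$-invariant.

Otherwise, by the claim, $f$ can fail only on a pair $x\in W_1$, $y\in W_2$. By duality, assume that $x<y$ and $gx\not\le y$. Choose small elements $g_i$ with $g_i(2)=i$ and $g_2=\mathrm{id}$. Set $x_i:=g_igx$ and $y_i:=g_iy$. Then $x_i\not\le y_i$ for all $i$.

Let $i\ne2$ and $j\ne i$. Choose a small $u$ with $u(2)\notin\{1,2,i,j\}$. The claim carries the relation $<$ along the sequence
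$$(x,y),\ (x,uy),\ (gx,uy),\ (x_i,uy),\ (x_i,y),\ (x_i,y_j).$$
Hence $x_i<y_j$. For $j\ne2$, choose $i\notin\{2,j\}$ and apply the claim to $(x_i,y_j)$ and $g_i^{-1}$ to obtain $x_2<y_j$.

The $x_i$ lie in one orbit, and so do the $y_j$. Thus both sets are antichains, and together they form $S_k$. ∎

**Lemma 8.2.** Let $|\mathrm{End}(P)|\le C|\mathrm{Aut}(P)|$. Consider the subgroups of $\mathrm{Aut}(P)$ that have at most three nontrivial orbits, each with at most $m_0$ points. Their number is bounded in terms of $C$.

**Proof.** Let $H$ be such a subgroup and let $S$ be the set of points it moves. For nontrivial orbits, write $O\prec O'$ iff some point of $O$ is strictly below some point of $O'$. Then each point of either orbit is comparable to a point of the other. The relation $\prec$ is a strict order on at most three objects, so its covering graph is a forest. We can therefore choose $x_O\in O$ such that $O\prec O'$ implies $x_O<x_{O'}$.

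The map $f$ that sends each $O$ to $x_O$ and fixes $P\setminus S$ preserves order. There are at least $|\mathrm{Aut}(P)|/(3m_0)!$ distinct maps $gf$ with $g\in\mathrm{Aut}(P)$. For each, the union of the nonsingleton fibres is $S$. Hence at most $C(3m_0)!$ sets $S$ occur, and each supports boundedly many subgroups. ∎

**Proposition 8.3.** Let $C$ be a positive integer. If $P$ has $n$ points, does not contain $S_{25}$, and satisfies $|\mathrm{End}(P)|\le C|\mathrm{Aut}(P)|$, then
$$\lg|\mathrm{Aut}(P)|\le0.881n+O_C(1).$$

**Proof.** By Lemma 2.2, there are at most $C$ fold sets, and $\mathrm{Aut}(P)$ permutes them. Let $G$ be the subgroup that leaves every fold set invariant and fixes every two-element fold set pointwise. Its index is at most $2^CC!$, and it fixes every point that has a twin.

Let $H$ be a $k$-atom of $G$. We claim that, with boundedly many exceptions, all of which have $k\le24$,
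$$\sum_Oc(H^O)\ge\alpha_k,\tag{8.1}$$
where $O$ runs through the $G$-orbits on which $H$ acts nontrivially.

This is clear if $H$ has a costly orbit. For $k\ge25$, Lemma 8.1 shows that it has one. So let $k\le24$ and assume that no orbit of $H$ is costly. By Lemma 8.2, apart from boundedly many exceptions, $H$ has at least four nontrivial orbits. These do not all lie in one $G$-orbit, because an automorphism that moves only points of one antichain moves them to twins. Hence the sum in (8.1) is at least $4u_k=\alpha_k$.

By Lemma 6.2, distinct atoms of $G$ that act nontrivially on $O$ induce distinct atoms of $G^O$. Now (6.1), Lemma 6.3, (8.1) and Proposition 7.3 give
$$\lg|G|\le\sum_O\Psi(G^O)+O_C(1)\le0.881n+O_C(1).$$
The bound on the index completes the proof. ∎

It remains to find more endomorphisms than this. We use maps like those in Section 8 of [11].

**Lemma 8.4.** Let $P$ have $n$ points, $\iota$ of which are irreducible, and let $n$ be sufficiently large. Then $\lg|\mathrm{End}(P)|\ge0.884n-\iota$.

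**Proof.** Let $h$ be the height. Antichains have $n^n$ endomorphisms, and for $h=1$ there are at least $2^n$ by (C) in Section 2 of [3]. So let $h\ge2$. If every longest chain contains an irreducible point, then the other points form a union of $h$ antichains, and Lemma 2.4 gives $2^{n-\iota}$ endomorphisms.

Otherwise, let $c_0<\dots<c_h$ be a chain without irreducible points. Let $B$ consist of $c_1$ and two of its lower covers. Let $T$ consist of $c_{h-1}$ and two of its upper covers. Let $n_i$ be the number of points of rank $i$. Each row of the following table yields endomorphisms, when every point is mapped arbitrarily into the set listed for its rank.

| rank $0$ | rank $1$ | rank $i$, $1<i<h$ | rank $h$ |
|---|---|---|---|
| $B$ | $\{c_1\}$ | $\{c_{i-1},c_i\}$ | $T$ |
| $B$ | $\{c_1,c_2\}$ | $\{c_i,c_{i+1}\}$ | $\{c_h\}$ |
| $\{c_0\}$ | $\{c_0,c_1\}$ | $\{c_{i-1},c_i\}$ | $T$ |

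Set $d:=n-\lg|\mathrm{End}(P)|$, $\delta:=\lg(3/2)$ and $y:=n_0+n_h$. The first row gives $d\le n_1-\delta y\le n-(1+\delta)y$. The other two give $d\le n_h-\delta n_0$ and $d\le n_0-\delta n_h$, and so $d\le(1-\delta)y/2$. Eliminating $y$ yields $d\le\frac{1-\delta}{3+\delta}n<0.116n$. ∎

**Theorem 8.5.** The Automorphism Conjecture is true for the ordered sets that do not contain $S_{25}$. In particular, it is true for the ordered sets of dimension at most $24$.

**Proof.** Fix a positive integer $C$. Suppose that there are arbitrarily large such sets $P$ with $|\mathrm{End}(P)|\le C|\mathrm{Aut}(P)|$, and write $n:=|P|$. By Lemma 2.2, each has at most $2C$ irreducible points. Lemma 8.4 and Proposition 8.3 now give
$$0.884n-2C\le\lg|\mathrm{End}(P)|\le0.881n+O_C(1),$$
which is impossible for large $n$. ∎

## 9 Conclusion

Corollary 5.3 determines, up to a constant factor in the exponent, how far the automorphisms of an ordered set can outnumber its other endomorphisms. Theorem 8.5 shows that all sufficiently large ordered sets in which they make up a fixed positive proportion contain $S_{25}$.

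We have not determined the best constants in Corollary 5.3, and we do not claim that dimension $24$ is best possible. That number comes from comparing $\alpha_k/4$ with the bound in Lemma 8.4. Using the ladders supplied by the alternating factors themselves may raise it. The largest dimension and the largest height for which the conjecture holds remain to be found.
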